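\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\makeatletter
\def\thesubsection{\S\thesection-\alph{subsection}}
\def\Point#1{\addtocounter{subsection}{1}\vspace{2mm}
\noindent\thesubsection. {\bf #1.}\def\@currentlabel{\thesubsection}}
\makeatother
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Procedure}[equation]{Procedure}
\newtheorem{Example}[equation]{Example}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\g{{\mathfrak g}}
\def\lv{{\mathfrak l}}
\def\p{{\mathfrak p}}
\def\n{{\mathfrak n}}
\def\u{{\mathfrak u}}
\def\la{\lambda}
\def\La{\Lambda}
\def\om{\omega}
\def\bi{{\mathbf i}}
\def\wt{\operatorname{wt}}
\def\rad{\operatorname{rad}}
\def\sdim{\operatorname{sdim}}

\begin{document}
\title[Jantzen filtrations for $\mathfrak{gl}(m|n)$]{\boldmath
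The Jantzen conjecture for the Lie superalgebra $\mathfrak{gl}(m|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The filtration that Jantzen \cite{J} attached to a Verma module records how the contravariant form degenerates when the highest weight is deformed. For semisimple Lie algebras, Beilinson and Bernstein \cite{BB} proved that its layers are semisimple and are described by Kazhdan-Lusztig polynomials. For basic Lie superalgebras there is a sum formula \cite{G}, \cite[ch.~10]{M}, but this gives only the sum of the levels at which a composition factor occurs. The layers themselves were found for Kac modules by Su and Zhang \cite{SZ}.

For Verma modules over $\mathfrak{gl}(m|n)$, the natural candidates for the answer are the polynomials introduced by Brundan \cite{B1}. Cheng, Lam and Wang \cite{CLW} proved that their values at $1$ are the composition multiplicities. Brundan, Losev and Webster \cite{BLW} proved that their coefficients describe the radical filtration. To my knowledge it has remained open whether they describe the Jantzen filtration; a conjecture of the same kind for finite $W$-superalgebras was recently proposed by Cheng and Wang \cite{CW}. In this article we prove that they do, for all integral highest weights, all Borel subalgebras, and all parabolic subalgebras with purely even Levi factor.

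The method is taken from Brundan's work on $\mathfrak q(n)$ \cite[\S\S3-e, 4-g]{B2}. There, every dominant weight is joined to a typical one by a sequence of translation functors, and an injective module is matched with a canonical basis vector by running the same sequence on both sides. We run such a sequence on two contravariant forms. One is the form that we want to understand. The other belongs to a parabolic Verma module for an ordinary general linear Lie algebra, chosen by the complementation rule of \cite{BLW}. On arrival at the typical weight, the two deformed modules become the same module over a degenerate affine Hecke algebra, and this module has only one invariant form up to a scalar. The use of such functors to carry Jantzen filtrations from $\mathfrak{gl}(n)$ to the Hecke algebra is due to Suzuki \cite{Su}, following \cite{AS}.

To formulate the result, let $V=V_1\oplus\dots\oplus V_\ell$ be a complex vector superspace of dimension $m|n$. Assume that each $V_k$ has dimension $n_k\geq1$ and is either purely even or purely odd, and put $\sigma_k=1$ or $-1$ accordingly. Let $\g=\mathfrak{gl}(V)$ and $\lv=\bigoplus_k\mathfrak{gl}(V_k)$, and let $\p$ be the stabilizer of the flag $V_1\subset V_1\oplus V_2\subset\cdots$. Write $\La$ for the set of integral dominant weights of $\lv$. For $\la\in\La$, let $E(\la)$ be the irreducible $\lv$-module of highest weight $\la$, let $M(\la)=U(\g)\otimes_{U(\p)}E(\la)$, and let $L(\la)$ be the irreducible quotient of $M(\la)$. Taking all $n_k=1$ gives the Verma modules for an arbitrary Borel subalgebra. Taking $\ell=2$ and $\sigma_1=-\sigma_2$ gives the Kac modules.

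Fix rational numbers $z_1>\dots>z_\ell$, and let $\xi=\sum_k z_k\operatorname{str}_{V_k}\in\lv^*$. Under the supertrace form, $\xi$ is positive on every root of the nilradical of $\p$. Let $A=\C[[t]]$, let $E_A(\la)$ be $A\otimes E(\la)$ twisted by the character $t\xi$, and let $M_A(\la)=U(\g)\otimes_{U(\p)}E_A(\la)$. This module has a unique contravariant form $(.,.)$ taking the value $1$ on a chosen highest weight vector. The $p$th term $J^pM(\la)$ of the {\em Jantzen filtration} is the image in $M(\la)=M_A(\la)/tM_A(\la)$ of
$$
M_A(\la)^p:=\{u\in M_A(\la)\:|\:(u,M_A(\la))\subseteq t^pA\}.
$$
Finally, let $\mathscr V^{1}$ and $\mathscr V^{-1}$ be the natural representation of $U_q(\mathfrak{sl}_\infty)$ and its dual. The monomial and canonical bases of (a completion of) $\bigotimes_k\bigwedge^{n_k}\mathscr V^{\sigma_k}$ are indexed by $\La$. Let $d_{\la,\mu}(q)\in\Z[q]$ be the coefficient of the $\la$th monomial in the $\mu$th canonical basis vector, as in \cite[\S5.9]{BLW}.

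\vspace{1mm}
\noindent{\bf Main Theorem.}
{\em For every $\la\in\La$, the Jantzen filtration of $M(\la)$ is equal to its radical filtration. In particular, it does not depend on the choice of $z_1>\dots>z_\ell$, its layers are semisimple, and
$$
\sum_{p\geq0}\,[J^pM(\la)/J^{p+1}M(\la):L(\mu)]\,q^p=d_{\la,\mu}(q)
$$
for all $\mu\in\La$.}
\vspace{1mm}

There are three further sections. In \S\ref{comb} we construct the typical weight and the sequences leading to it. In \S\ref{hecke} we study the Hecke algebra modules that arise, and in \S\ref{jf} we prove the theorem. The proof depends on two deep results of others, namely the graded multiplicities of \cite{BLW} and the theorem of \cite{BB} for Lie algebras. They are stated as Theorems~\ref{blw} and \ref{bb}.

\vspace{1mm}
\noindent{\em Notation.}
The letters $a,b$ index a basis of $V$, the letters $k,l$ index its summands, and $j$ indexes positions in a word or a tensor product.

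\section{Combinatorics}\label{comb}

\Point{Weights}
We call $(n_1,\dots,n_\ell;\sigma_1,\dots,\sigma_\ell)$ the {\em type}, and say that it is {\em even} if every $\sigma_k$ is $1$. Form a basis $v_1,\dots,v_{m+n}$ of $V$ by listing bases of $V_1,\dots,V_\ell$ in turn. Define $k(a)$ by $v_a\in V_{k(a)}$, and put $\sigma(a)=\sigma_{k(a)}$. Let $\delta_a$ be the weight of $v_a$, and take the positive roots to be $\delta_a-\delta_b$ for $a<b$. Then $\La$ consists of the weights $\la=\sum_a\la_a\delta_a$ with integer coordinates such that $\la_a\geq\la_{a+1}$ whenever $k(a)=k(a+1)$. Set
$$
c_a(\la)=\sigma(a)\la_a-\sum_{b<a}\sigma(b),
\qquad
\la^k=\left\{c_a(\la)+\tfrac12(1-\sigma_k)\:\big|\:k(a)=k\right\}.
$$
The map $\la\mapsto(\la^1,\dots,\la^\ell)$ identifies $\La$ with the set of tuples of subsets of $\Z$ of sizes $n_1,\dots,n_\ell$. We call the elements of these subsets the {\em entries} of $\la$. In the free abelian group on symbols $\varepsilon_i\ (i\in\Z)$, let
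$$
\wt(\la)=\sum_k\sigma_k\sum_{i\in\la^k}\varepsilon_i .
$$
For any weight $\la$, put $h_k(\la)=\sum_{k(a)\leq k}\la_a$ and $h(\la)=h_1(\la)+\dots+h_{\ell-1}(\la)$. The function $h$ vanishes on the roots of $\lv$ and is positive on the other positive roots. For $\la\in\La$ we have that
\begin{equation}\label{hk}
h_k(\la)=\sum_{l\leq k}\sigma_l\sum_{i\in\la^l}i+(\text{a constant depending only on $k$ and the type}).
\end{equation}

\Point{Paths}
If $\la$ and $\la+\delta_a$ both lie in $\La$, we call the passage from the first to the second a {\em step} of {\em colour} $k=k(a)$ and {\em label} $i=c_a(\la)$. It changes only the set $\la^k$. It replaces $i$ by $i+1$ if $\sigma_k=1$, and it replaces $i+1$ by $i$ if $\sigma_k=-1$. So a step is determined by its colour, its label and either one of its ends.

A {\em path} is a sequence of consecutive steps, and its {\em word} is its sequence of labels. A path is {\em sorted} if its colours are weakly increasing. Steps of different colours commute, so the paths from $\la$ to $\om$ are exactly the shuffles of the $\ell$ one-coloured pieces of the sorted paths from $\la$ to $\om$.

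\Point{Complements}\label{compl}
Let $I\subset\Z$ be a finite interval with more than $n_k$ elements for each $k$. Let $\La_I$ be the set of weights in $\La$ whose entries all lie in $I$. Following \cite{BLW}, we associate to $\la\in\La_I$ the tuple $\tilde\la$ given by
$$
\tilde\la^k=\begin{cases}\la^k&\text{if $\sigma_k=1$,}\\ I\setminus\la^k&\text{if $\sigma_k=-1$.}\end{cases}
$$
We regard $\tilde\la$ as a weight for the even type with $\tilde n_k=|\tilde\la^k|$, whose set of weights we denote by $\tilde\La$.

\begin{Lemma}\label{tilde}
The map $\la\mapsto\tilde\la$ is a bijection $\La_I\to\tilde\La_I$ with the following properties.
\begin{itemize}
\item[(i)] For $\la,\om\in\La_I$, it induces a bijection from the paths from $\la$ to $\om$ to the paths from $\tilde\la$ to $\tilde\om$, preserving colours and labels.
\item[(ii)] The differences $\wt(\tilde\la)-\wt(\la)$ and $h(\tilde\la)-h(\la)$ do not depend on $\la$.
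\item[(iii)] Any element of $\tilde\La$ with the same $\wt$ as some $\tilde\la$ lies in $\tilde\La_I$.
\end{itemize}
\end{Lemma}

\begin{proof}
Each entry moves in only one direction along a path, so a path with both ends in $\La_I$ stays in $\La_I$, and likewise for $\tilde\La_I$. Replacing $i+1$ by $i$ in a subset of $I$ is the same as replacing $i$ by $i+1$ in its complement. This gives (i). Part (ii) follows from the definition of $\wt$ and (\ref{hk}). For (iii), note that in even type $\wt$ determines the multiset of entries.
\end{proof}

\Point{A typical weight}
The next construction plays the role of the reduction procedure in \cite[\S3-e]{B2}. It and Lemma~\ref{word} are variants of a construction in \cite[\S2.3]{BD}.

\begin{Procedure}\label{proc}\rm
Start from a non-empty finite interval $W\subset\Z$, and put $I_{\ell+1}=W$. For $k=\ell,\ell-1,\dots,1$ in turn, let $\om^k$ consist of the $n_k$ integers immediately to the right of $I_{k+1}$ if $\sigma_k=1$, or immediately to its left if $\sigma_k=-1$. Then put $I_k=I_{k+1}\cup\om^k$. The output is the interval $I=I_1$ and the weight $\om=(\om^1,\dots,\om^\ell)\in\La_I$.
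\end{Procedure}

\begin{Example}\rm
Take the standard Borel subalgebra of $\mathfrak{gl}(2|1)$ and $W=\{-1,0\}$. Then $\om=(\{2\},\{1\},\{-2\})$ and $I=\{-2,\dots,2\}$. The weight $\tilde\om=(\{2\},\{1\},\{-1,0,1,2\})$ belongs to $\mathfrak{gl}(6)$, with Levi subalgebra $\mathfrak{gl}(1)\oplus\mathfrak{gl}(1)\oplus\mathfrak{gl}(4)$.
\end{Example}

Call a weight $\om\in\La$ {\em maximal} if $h(\nu)<h(\om)$ for every other $\nu\in\La$ with $\wt(\nu)=\wt(\om)$. In the next two lemmas, $\om$ and $I$ are produced from $W$ by Procedure~\ref{proc}.

\begin{Lemma}\label{max}
Both $\om\in\La$ and $\tilde\om\in\tilde\La$ are maximal.
\end{Lemma}

\begin{proof}
The sets $\om^k$ are disjoint, so there is no cancellation in $\wt(\om)$. Hence any $\nu$ with $\wt(\nu)=\wt(\om)$ arises from $\om$ by redistributing entries among the sets with $\sigma_k=1$ and, separately, among the sets with $\sigma_k=-1$. In $\om$, the earlier sets of the first kind have the larger entries, and the earlier sets of the second kind have the smaller entries. By (\ref{hk}) we get $h_k(\nu)\leq h_k(\om)$, with equality for all $k$ only if $\nu=\om$. The statement for $\tilde\om$ follows from Lemma~\ref{tilde}(ii) and (iii).
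\end{proof}

Let $\mu\in\La$ have all its entries in $W$. Then $\om^k$ lies entirely to the right of $\mu^k$ if $\sigma_k=1$, and entirely to its left otherwise. So there is a sorted path from $\mu$ to $\om$. Choose one, and denote its word by $\bi(\mu)$.

\begin{Lemma}\label{word}
Suppose that a path from $\nu\in\La$ to $\om$ has word $\bi(\mu)$. Then either it is the chosen path from $\mu$, or $h(\nu)>h(\mu)$.
\end{Lemma}

\begin{proof}
Let $r_k$ be the number of steps of colour $k$ in the chosen path. Each of the last $r_k+\dots+r_\ell$ labels $i$ of $\bi(\mu)$ satisfies $\{i,i+1\}\subseteq I_k$. For $l<k$ the set $\om^l$ is disjoint from $I_k$, so a step with such a label cannot change the $l$th set into $\om^l$. Reading the path from $\nu$ backwards, we see that its last $r_k+\dots+r_\ell$ steps all have colour at least $k$.

It therefore has at most $r_1+\dots+r_{k-1}$ steps of colour less than $k$, which says that $h_{k-1}(\nu)\geq h_{k-1}(\mu)$. If equality holds for every $k$, then the two paths have the same sequence of colours. Having also the same labels and the same end, they coincide.
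\end{proof}

\section{Hecke algebra}\label{hecke}

\Point{Standard modules}
Let $H_r$ be the degenerate affine Hecke algebra over $A$. It is generated by the symmetric group $S_r$, with basic transpositions $s_j$, and by commuting elements $x_1,\dots,x_r$. The remaining relations say that $x_{j+1}=s_jx_js_j+s_j$ and that $s_j$ commutes with the other $x$'s. A bilinear form on an $H_r$-module is {\em invariant} if all $s_j$ and $x_j$ are self-adjoint, and {\em primitive} if it is non-zero modulo $t$.

Suppose that there is a path from $\la$ to $\om$. All such paths have the same length $r$ and the same number $r_k$ of steps of colour $k$. Let $S_{\mathbf r}=S_{r_1}\times\dots\times S_{r_\ell}$, and let $H_{\mathbf r}$ be the subalgebra of $H_r$ generated by $S_{\mathbf r}$ and the $x_j$. The {\em deformed word} of a path with colours $k_j$ and labels $i_j$ is
$$
(i_1+z_{k_1}t,\ \dots,\ i_r+z_{k_r}t).
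$$
Since the $z_k$ are distinct, different paths from $\la$ have different deformed words.

We say that an $H_r$-module is {\em standard for $(\la,\om)$} if it is induced from an $H_{\mathbf r}$-module $A\otimes Y$ of the following kind. The space $Y$ is a $\C S_{\mathbf r}$-module with a basis $\{y_\pi\}$ indexed by the sorted paths $\pi$ from $\la$ to $\om$, and $(x_1,\dots,x_r)$ acts on $y_\pi$ by the deformed word of $\pi$.

\begin{Lemma}\label{std}
Let $S$ be standard for $(\la,\om)$.
\begin{itemize}
\item[(i)] Every other standard module for $(\la,\om)$ is isomorphic to $S$.
\item[(ii)] The joint eigenvalues of $(x_1,\dots,x_r)$ on $\C((t))\otimes_AS$ are the deformed words of all paths from $\la$ to $\om$, each with multiplicity one.
\item[(iii)] Any two primitive invariant forms on $S$ differ by a unit of $A$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Setting $t=0$ makes $Y$ a module over a tensor product of $\ell$ complex degenerate affine Hecke algebras. This determines $A\otimes Y$, since one recovers the action of $x_j$ by adding the scalar $z_{k_j}t$. The words of the $k$th pieces of the sorted paths are, up to a common shift, the content vectors of the standard tableaux of a skew shape. This is clear if $\sigma_k=1$, and follows by taking complements if $\sigma_k=-1$.

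We now use Cherednik's classification \cite{C}; see also \cite[Theorem 4.1]{R}. It says that there is a unique irreducible module on which the $x_j$ act diagonalizably and which has a given such content vector as a weight. Moreover, the weights of this module are the content vectors of all the standard tableaux of that shape. Since the weights of $Y$ have multiplicity one, $Y$ is the outer tensor product of $\ell$ of these modules. So $Y$ is irreducible and unique.

(ii) The eigenvalues on an induced module are the shuffles of the eigenvalues on the inducing module \cite[\S5.3]{K}.

(iii) As $Y$ is irreducible, $S$ is generated by any one $y_\pi$. An invariant form is a homomorphism from $S$ to its dual, so it is determined by the image of $y_\pi$. This image is an eigenvector for the deformed word of $\pi$, and by (ii) such eigenvectors span a space of dimension one over $\C((t))$. Thus two invariant forms are proportional over $\C((t))$. If both are primitive, the ratio is a unit of $A$.
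\end{proof}

\Point{Elementary divisors}
An $H_r$-module $S$ that is finitely generated over $A$ decomposes as $\bigoplus_{\bi\in\C^r}S_\bi$, according to the generalized eigenvalues of $(x_1,\dots,x_r)$ modulo $t$. This decomposition is orthogonal for any invariant form. Suppose that $S$ is free over $A$ and has such a form. We define $g_\bi(S)=\sum q^p$, where the sum is over the non-zero elementary divisors $t^p$ of the Gram matrix of $S_\bi$, counted with multiplicity.

\begin{Corollary}\label{same}
Let $S$ be standard for $(\la,\om)$.
\begin{itemize}
\item[(i)] The rank of $S_\bi$ is the number of paths from $\la$ to $\om$ with word $\bi$.
\item[(ii)] Suppose that $\la,\om\in\La_I$ and that $\tilde S$ is standard for $(\tilde\la,\tilde\om)$. If $S$ and $\tilde S$ carry primitive invariant forms, then $g_\bi(S)=g_\bi(\tilde S)$ for all $\bi$.
\end{itemize}
\end{Corollary}

\begin{proof}
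Part (i) follows from Lemma~\ref{std}(ii). By Lemma~\ref{tilde}(i), $\tilde S$ is also standard for $(\la,\om)$. So (ii) follows from Lemma~\ref{std}(i) and (iii).
\end{proof}

\section{Jantzen filtrations}\label{jf}

\Point{\boldmath Category $\O$}
Let $\O$ be the category of finitely generated $\g$-supermodules that are locally finite over $\p$ and are direct sums of weight spaces with integral weights. We give the $\la$-weight space the parity $\sum_{\sigma(a)=-1}\la_a$, and use even morphisms. Objects of $\O$ have finite length, and the irreducible ones are the $L(\la)$ for $\la\in\La$. If $L(\la)$ and $L(\mu)$ have the same central character, then $\wt(\la)=\wt(\mu)$. Every composition factor $L(\mu)$ of $\rad M(\la)$ satisfies $h(\mu)<h(\la)$.

The rule $\tau(e_{a,b})=e_{b,a}$ on matrix units defines an antiautomorphism of $U(\g)$, viewed as an ordinary algebra. It preserves the Harish-Chandra projection, so it fixes the centre pointwise. A form is {\em contravariant} if $(xu,u')=(u,\tau(x)u')$ for all $x\in U(\g)$. The basis $v_1,\dots,v_{m+n}$ is orthonormal for a contravariant form on $V$. The product of even contravariant forms on two supermodules is a contravariant form on their tensor product.

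The following is proved in \cite[Theorems A and B, \S\S2.8, 3.2, 5.9]{BLW}.

\begin{Theorem}\label{blw}
The category $\O$ has a Koszul graded lift, in which the graded multiplicity of $L(\mu)$ in $M(\la)$ is $d_{\la,\mu}(q)$. For $I$ as in \ref{compl} and $\la,\mu\in\La_I$, we have that $d_{\la,\mu}(q)=d_{\tilde\la,\tilde\mu}(q)$.
\end{Theorem}

Since $M(\la)$ has irreducible head, its grading filtration is its radical filtration \cite[Proposition 2.4.1]{BGS}. Thus
\begin{equation}\label{radmult}
d_{\la,\mu}(q)=\sum_{p\geq0}\,[\rad^pM(\la)/\rad^{p+1}M(\la):L(\mu)]\,q^p.
\end{equation}
In even type the $d_{\la,\mu}(q)$ are parabolic Kazhdan-Lusztig polynomials, in which all exponents have the parity of a difference of lengths. So for each $I$ there is a function $\epsilon:\La_I\to\Z/2$ such that
\begin{equation}\label{parity}
q^p\text{ occurs in }d_{\la,\mu}(q)\quad\Longrightarrow\quad p\equiv\epsilon(\la)+\epsilon(\mu)\pmod 2
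\end{equation}
for $\la,\mu\in\La_I$. We want to compare $d_{\la,\mu}(q)$ with
$$
J_{\la,\mu}(q):=\sum_{p\geq0}\,[J^pM(\la)/J^{p+1}M(\la):L(\mu)]\,q^p.
$$

\Point{The even case}
The next theorem is due to Beilinson and Bernstein. They state it for Verma modules, and Shan \cite{Sh} worked out the parabolic argument in the setting of affine Lie algebras. We need it for singular weights and for all of our directions $\xi$, so we include the deduction from their general result.

\begin{Theorem}\label{bb}
If the type is even, then $J_{\la,\mu}(q)=d_{\la,\mu}(q)$ for all $\la,\mu\in\La$.
\end{Theorem}

\begin{proof}
The general result \cite[\S4.2, Corollary 5.1.3]{BB} is as follows. Let $f$ be a regular function on a variety, let $\iota$ be the inclusion of the complement of its zero set, and let $\mathcal L$ be a pure holonomic $\mathcal D$-module on that complement. Then the Jantzen filtration of $\iota_!\mathcal L$ defined by the natural map $\iota_!(\mathcal Lf^t)\to\iota_*(\mathcal Lf^t)$ is the weight filtration, numbered from the top.

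After rescaling $t$, we may assume that $\xi$ is integral. Let $G=GL(V)$, let $P\supseteq B$ be the parabolic and Borel subgroups corresponding to our choices, and let $N$ be the unipotent radical of $B$. Suppose first that $\la$ is regular. Localization identifies $M(\la)$ and its contravariant dual with $\iota_!\mathcal L$ and $\iota_*\mathcal L$. Here $\mathcal L$ is the structure sheaf of $PwB/N\subseteq G/N$ for a suitable $w$ in the Weyl group, and $\iota$ is the inclusion of this set into its closure.

Let $v_\xi$ be a highest weight vector in the irreducible $G$-module of highest weight $\xi$. Since $z_1>\dots>z_\ell$, the stabilizer of the line $\C v_\xi$ is exactly $P$. For $g\in\overline{PwB}$, let $f(g)$ be the coordinate of $g^{-1}v_\xi$ in the extremal weight $w^{-1}\xi$. This is the Pl\"ucker coordinate that cuts out the boundary of the Schubert cell $Bw^{-1}P/P$. So $f$ is semi-invariant for $B$ on the right, it is semi-invariant for $P$ on the left with character $-\xi$, and it vanishes exactly on the boundary of $PwB$.

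Work modulo an arbitrary power of $t$. The global sections of $\iota_!(\mathcal Lf^t)$ and $\iota_*(\mathcal Lf^t)$ are flat deformations of $M(\la)$ and of its dual. By the semi-invariance of $f$, they are locally finite over $\p$, and their weights are shifted by $t\xi$ (after changing the sign of $t$ if necessary). By Nakayama's lemma the first is generated by its highest weight space, so it is the reduction of $M_A(\la)$. Dually, the second is the reduction of the dual of $M_A(\la)$. The natural map between them is non-zero modulo $t$, so it is a unit multiple of the map given by the contravariant form.

Hence the Jantzen filtration of $M(\la)$ is its weight filtration. Now $M(\la)$ is a quotient of a Verma module as a mixed object, and the weight filtration of a Verma module is its radical filtration \cite[\S5]{BB}. So the same is true of $M(\la)$, and (\ref{radmult}) gives the result.

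For singular $\la$, let $T$ be translation from a regular block onto the block of $\la$. For each $\mu$ in the latter block there is a unique regular $\mu^\circ$ with $TL(\mu^\circ)\cong L(\mu)$, and $T$ kills the other irreducible modules. We have that $TM(\la^\circ)\cong M(\la)$. Since $T$ has a graded lift, $d_{\la,\mu}(q)=d_{\la^\circ,\mu^\circ}(q)$; see \cite{BGS, Ba}. The deformed version of $T$ takes $M_A(\la^\circ)$ to an orthogonal summand of its tensor product with a finite dimensional module. This summand is a flat deformation of $M(\la)$, so it is $M_A(\la)$. The contravariant form that it inherits is non-zero modulo $t$, because $TL(\la^\circ)\neq0$. Therefore $J^pM(\la)=TJ^pM(\la^\circ)$ and $J_{\la,\mu}(q)=J_{\la^\circ,\mu^\circ}(q)$.
\end{proof}

\Point{Translation functors}\label{tf}
The type is now arbitrary again. We consider $\g$-supermodules $X$ over $A$ that are direct sums of finitely generated $A$-modules $X_\nu$, where $\nu$ is integral and the diagonal matrices act on $X_\nu$ through $\nu+t\xi$. The submodules of $M_A(\la)$ are examples, and so are the objects of $\O$, with $t$ acting as zero.

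The Casimir element $C=\sum_{a,b}\sigma(b)e_{a,b}e_{b,a}$ acts on a module of highest weight $\nu$ by the scalar
$$
C(\nu)=\sum_a\sigma(a)\nu_a^2+\sum_{a<b}\big(\sigma(b)\nu_a-\sigma(a)\nu_b\big).
$$
A direct calculation gives
\begin{equation}\label{cas}
\tfrac12\big(C(\nu+\delta_a+t\xi)-C(\nu+t\xi)-\sdim V\big)=c_a(\nu)+z_{k(a)}t.
\end{equation}
Let $C_j$ be the endomorphism of $X\otimes V^{\otimes r}$ given by the action of $C$ on $X\otimes V^{\otimes j}$. The algebra $H_r$ acts on $X\otimes V^{\otimes r}$, commuting with $\g$ \cite{AS}, \cite[\S3.2]{BLW}. The group $S_r$ permutes the copies of $V$ with the usual signs, and
$$
x_j=\tfrac12(C_j-C_{j-1}-\sdim V).
$$

Fix $r\geq0$ and a maximal weight $\om\in\La$. Let $FX$ be the summand of $(X\otimes V^{\otimes r})_\om$ on which the centre of $U(\g)$ has, modulo $t$, the same generalized character as on $L(\om)$. This is an $H_r$-module, and we write $F_\bi X$ for $(FX)_\bi$. The functors $F$ and $F_\bi$ are exact. One can think of $F_\bi$ as applying the translation functors with labels $i_1,\dots,i_r$ in turn, and then taking the $\om$-weight space in the block of $\om$.

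\begin{Lemma}\label{fm}
If there is a path of length $r$ from $\la$ to $\om$, then $FM_A(\la)$ is standard for $(\la,\om)$. Otherwise it is zero.
\end{Lemma}

\begin{proof}
Let $\n^-$ be the span of the $e_{a,b}$ with $a>b$, and let $\u^-$ be the span of those with $k(a)>k(b)$. Put $Z=M_A(\la)\otimes V^{\otimes r}$. Write $Z=Z'\oplus Z''$, where $Z'$ is the summand having the generalized central character of $L(\om)$ modulo $t$.

The composition factors $L(\nu)$ of $Z'/tZ'$ satisfy $\wt(\nu)=\wt(\om)$. As $\om$ is maximal, none of them has a weight greater than $\om$, and hence neither does $Z'$. So $(\n^-Z')_\om=0$. The centre acts on $(Z/\n^-Z)_\om$ by the character attached to the highest weight $\om+t\xi$, so $Z''$ contributes nothing to this space. We deduce that
$$
FM_A(\la)=Z'_\om\cong(Z/\n^-Z)_\om
$$
as $H_r$-modules.

By the tensor identity, $Z/\u^-Z\cong E_A(\la)\otimes V^{\otimes r}$, compatibly with $\lv$ and $S_r$. So $FM_A(\la)$ is obtained by extending scalars from the multiplicity space of $E(\om)$ in $E(\la)\otimes V^{\otimes r}$. By Pieri's rule, this is zero if there is no path of length $r$. Otherwise, let $Y$ be the multiplicity space of $E(\om)$ in
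$$
E(\la)\otimes V_1^{\otimes r_1}\otimes\dots\otimes V_\ell^{\otimes r_\ell}.
$$
Then $FM_A(\la)=\bigoplus_{w\in S_r/S_{\mathbf r}}w(A\otimes Y)$. By Pieri's rule again, $Y$ has a basis $\{y_\pi\}$ indexed by the sorted paths $\pi=(\nu_0,\dots,\nu_r)$ from $\la$ to $\om$. The vector $y_\pi$ lies in the $E(\nu_j)$-isotypic component for the action of $\lv$ on the first $j+1$ factors, for every $j$. It remains to find the action of $x_j$ on $y_\pi$.

We can write $C$ as $C'$ plus a linear combination of products $e_{a,b}e_{b,a}$ with $k(b)<k(a)$. Here $C'$ is central in $U(\lv)$ and acts on an $\lv$-module of highest weight $\nu$ by $C(\nu)$. Let $k_1\leq\dots\leq k_r$ be the colours of a sorted path. For $j\geq1$, take
$$
u\in E_A(\la)\otimes V_{k_1}\otimes\dots\otimes V_{k_j},\qquad
u'\in V_{k_{j+1}}\otimes\dots\otimes V_{k_r},
$$
and suppose that $k(b)<k(a)$. Since $e_{b,a}$ kills $E_A(\la)$, we have $e_{b,a}u=0$ unless $k(a)\leq k_j$. If $k(a)\leq k_j$, then $k(b)<k_j$, so $e_{a,b}u'=0$. In either case,
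$$
(e_{a,b}e_{b,a}u)\otimes u'=e_{a,b}\big((e_{b,a}u)\otimes u'\big)\in\u^-Z.
$$
Hence $C_j(u\otimes u')\equiv(C'u)\otimes u'$ modulo $\u^-Z$. This shows that $C_jy_\pi=C(\nu_j+t\xi)y_\pi$, and the same formula is obvious for $j=0$. By (\ref{cas}), the $x_j$ act on $y_\pi$ by the deformed word of $\pi$. Thus $A\otimes Y$ is an $H_{\mathbf r}$-submodule of the required kind, and $FM_A(\la)$ is induced from it.
\end{proof}

\begin{Lemma}\label{form}
The product form on $M_A(\la)\otimes V^{\otimes r}$ restricts to an invariant form on $FM_A(\la)$, and
$$
g_\bi(FM_A(\la))=\sum_{\nu\in\La}J_{\la,\nu}(q)\dim F_\bi L(\nu)
$$
for all $\bi$. In particular, the constant term of $g_\bi(FM_A(\la))$ is $\dim F_\bi L(\la)$, and the form is primitive if $FL(\la)\neq0$.
\end{Lemma}

\begin{proof}
Each $s_j$ is self-adjoint for the product form. Since $\tau$ fixes the centre, so is each $C_j$, and so is every central element of $U(\g)$. Therefore the restricted form is invariant, and $F_\bi M_A(\la)$ is an orthogonal summand of $(M_A(\la)\otimes V^{\otimes r})_\om$.

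The form on $V^{\otimes r}$ is non-degenerate. So the vectors of $M_A(\la)\otimes V^{\otimes r}$ that pair into $t^pA$ with everything are those of $M_A(\la)^p\otimes V^{\otimes r}$. The corresponding submodule of the orthogonal summand $F_\bi M_A(\la)$ is then $F_\bi(M_A(\la)^p)$. By exactness, its image modulo $t$ is $F_\bi(J^pM(\la))$. On putting the Gram matrix into diagonal form, we find that the number of elementary divisors equal to $t^p$ is $\dim F_\bi(J^pM(\la)/J^{p+1}M(\la))$. This is the stated formula. The last sentence holds because $M(\la)/J^1M(\la)=L(\la)$.
\end{proof}

\Point{Proof of the Main Theorem}\label{pf}
Fix $\la\in\La$, and let $\Gamma$ be the finite set of weights $\mu$ such that $L(\mu)$ is a composition factor of $M(\la)$. Choose a finite interval $W$ containing all entries of all $\mu\in\Gamma$, and let $\om$ and $I$ be the output of Procedure~\ref{proc}. The elements of $\Gamma$ have the same sum of coordinates, so all paths from $\Gamma$ to $\om$ have the same length $r$.

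By Lemma~\ref{max}, the construction of \ref{tf} applies to $\om$, giving a functor $F$. It also applies to $\tilde\om$ in the even type, with the same $r$ and the same $z_1,\dots,z_\ell$, giving a functor $\tilde F$.

\begin{Lemma}\label{tri}
Let $\mu\in\Gamma$. Then $F_{\bi(\mu)}L(\mu)$ and $\tilde F_{\bi(\mu)}L(\tilde\mu)$ are one dimensional. Moreover, $F_{\bi(\mu)}L(\nu)=0$ for every $\nu\neq\mu$ in $\La$ with $h(\nu)\leq h(\mu)$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{fm} and Corollary~\ref{same}(i), $\dim F_{\bi(\mu)}M(\nu)$ is the number of paths from $\nu$ to $\om$ with word $\bi(\mu)$. By Lemma~\ref{word}, this number is $1$ for $\nu=\mu$, and $0$ for $\nu\neq\mu$ with $h(\nu)\leq h(\mu)$. The last assertion follows by exactness. In particular, $F_{\bi(\mu)}$ kills every composition factor of $\rad M(\mu)$, so $\dim F_{\bi(\mu)}L(\mu)=1$.

By Lemma~\ref{tilde}, the composition factors of $M(\tilde\mu)$ have highest weights in $\tilde\La_I$, and complementation preserves both path counts and differences of $h$. So the same argument applies to $\tilde F_{\bi(\mu)}L(\tilde\mu)$.
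\end{proof}

\begin{Theorem}\label{mult}
For all $\mu\in\La$, we have that $J_{\la,\mu}(q)=d_{\la,\mu}(q)$.
\end{Theorem}

\begin{proof}
Both sides are zero if $\mu\notin\Gamma$. For $\nu\in\Gamma$, the modules $FM_A(\nu)$ and $\tilde FM_A(\tilde\nu)$ are standard by Lemma~\ref{fm}. Their forms are primitive by Lemmas~\ref{form} and \ref{tri}. So Corollary~\ref{same}(ii) gives
\begin{equation}\label{key}
g_\bi(FM_A(\nu))=g_\bi(\tilde FM_A(\tilde\nu))\qquad(\nu\in\Gamma,\ \bi\in\Z^r).
\end{equation}
Taking constant terms, we get that $\dim F_\bi L(\nu)=\dim\tilde F_\bi L(\tilde\nu)$ for all $\nu\in\Gamma$.

Now take $\nu=\la$ in (\ref{key}), and expand both sides using Lemma~\ref{form}. On the right, every composition factor of $M(\tilde\la)$ is $L(\tilde\nu)$ for some $\nu\in\La_I$. By Theorems~\ref{bb} and \ref{blw},
$$
J_{\tilde\la,\tilde\nu}(q)=d_{\tilde\la,\tilde\nu}(q)=d_{\la,\nu}(q),
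$$
which is zero unless $\nu\in\Gamma$. We obtain
$$
\sum_{\nu\in\Gamma}\big(J_{\la,\nu}(q)-d_{\la,\nu}(q)\big)\dim F_\bi L(\nu)=0
$$
for all $\bi$. By Lemma~\ref{tri}, the matrix $(\dim F_{\bi(\mu)}L(\nu))_{\mu,\nu\in\Gamma}$ is unitriangular when $\Gamma$ is ordered by $h$. So every coefficient in this sum is zero.
\end{proof}

It remains to identify the filtration itself. Suppose that $L(\mu)$ and $L(\nu)$ occur in the same layer $J^pM(\la)/J^{p+1}M(\la)$. By Theorem~\ref{mult} and (\ref{parity}), $\epsilon(\mu)=\epsilon(\nu)$. We claim that there is no non-split extension between them. If there were one, then by contravariant duality we could assume that it has head $L(\nu)$ and that $\mu\not>\nu$. It would then be a quotient of $M(\nu)$, so $q^1$ would occur in $d_{\nu,\mu}(q)$ by (\ref{radmult}). This contradicts (\ref{parity}).

Hence every Jantzen layer is semisimple, and it follows that $\rad^pM(\la)\subseteq J^pM(\la)$ for all $p$. By Theorem~\ref{mult} and (\ref{radmult}), these two submodules have the same finite colength. So they are equal, and the Main Theorem is proved.

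\Point{Consequences}
Jantzen originally formulated his conjecture as the statement that the filtration is compatible with embeddings of Verma modules. In the super case, homomorphisms between Verma modules need not be injective, and the statement takes the following form.

\begin{Corollary}
For $\la,\mu\in\La$, the space $\operatorname{Hom}_\O(M(\mu),M(\la))$ has a basis such that, for each basis element $\varphi$, there is an integer $p_0\geq0$ with
$$
\varphi(J^pM(\mu))=\varphi(M(\mu))\cap J^{p+p_0}M(\la)\qquad\text{for all }p\geq0.
$$
In particular, if this space is spanned by an embedding, then the Jantzen filtration of $M(\la)$ induces that of $M(\mu)$ up to a shift.
\end{Corollary}

\begin{proof}
Both Jantzen filtrations are the grading filtrations coming from Theorem~\ref{blw}. Take a basis of homogeneous maps, and let $p_0$ be the degree of $\varphi$.
\end{proof}

Some restriction on the direction of deformation is needed even for Lie algebras \cite{W}. However, the theorem extends to generic directions.

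\begin{Corollary}
For each $\la\in\La$, the conclusion of the Main Theorem holds for all $(z_1,\dots,z_\ell)$ in a non-empty Zariski open subset of $\C^\ell$.
\end{Corollary}

\begin{proof}
By unitriangularity of characters, the polynomials $J_{\la,\mu}(q)$ are determined by the elementary divisors of the Gram matrices of the finitely many weight spaces $M_A(\la)_\mu$ with $\mu\in\Gamma$. The entries of these matrices are polynomials in $z_1t,\dots,z_\ell t$. So the orders of vanishing in $t$ of all their minors are constant on a non-empty Zariski open set. This set contains a strictly decreasing rational point, so Theorem~\ref{mult} holds throughout it. The last two paragraphs of \ref{pf} then apply without change.
\end{proof}

\Point{A conjecture}
I expect the same result for $\mathfrak{osp}(m|2n)$ with integer or half-integer weights. More precisely, if the direction of deformation is rational and positive on all positive roots, then the Jantzen layers of a Verma module should be semisimple, with multiplicities given by the $\imath$-canonical bases of Bao and Wang \cite{BW}. The argument above does not prove this. The natural representation of $\mathfrak{osp}(m|2n)$ is self-dual, so paths can turn back, and Lemma~\ref{std} would have to be replaced by a statement about the affine Brauer category.

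\end{document}
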